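# A short proof of the symplectic Chevalley restriction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulois, C. Lehn, M. Lehn and Terpereau proved that the symplectic reduction of a visible, stable, locally free polar representation is isomorphic to $(\mathfrak c\oplus\mathfrak c^*)/W$ as a Poisson scheme. We give a short proof that uses no slice theorem, no Darboux theorem, no normality criterion and no induction on the rank. The two coordinate rings are compared as modules over a polynomial ring. A lemma on finite groups shows that they agree in codimension one, and a dimension count shows that the smaller one is projective.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $G$ be a reductive group, not necessarily connected, with Lie algebra $\mathfrak g$. Let $V$ be a finite-dimensional representation with quotient map $\pi:V\to V/\!\!/G$, and put $\ell=\dim V/\!\!/G$. The representation is called

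- *visible* if every fibre of $\pi$ contains finitely many orbits;
- *stable* if some closed orbit has maximal dimension among all orbits;
- *locally free* if a general point has finite stabiliser;
- *polar* if there is a vector $v$, whose orbit is closed and of maximal dimension among closed orbits, such that $\mathfrak c=\{x\in V:\mathfrak gx\subseteq\mathfrak gv\}$ has dimension $\ell$.

In the polar case, $\mathfrak c$ is a *Cartan subspace* and $W=N_G(\mathfrak c)/Z_G(\mathfrak c)$ is its *Weyl group*. Put $T=\mathfrak gv=\mathfrak g\mathfrak c$. We use the following foundational results of Dadok and Kac [DK, §2, in particular Lemmas 2.1 and 2.7, Corollary 2.5 and Theorem 2.9].

**(DK)** *Let $V$ be polar. Every point of $\mathfrak c$ has a closed orbit, the group $W$ is finite, and restriction is an isomorphism $\mathbb C[V]^G\to\mathbb C[\mathfrak c]^W$. If $V$ is stable, then $V=\mathfrak c\oplus T$.*

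Give $V\oplus V^*$ the symplectic form and Poisson bracket

$$\omega\big((x,\xi),(x',\xi')\big)=\xi(x')-\xi'(x),\qquad 
\{F,F'\}=\sum_i\Big(\frac{\partial F}{\partial \xi_i}\frac{\partial F'}{\partial x_i}-\frac{\partial F}{\partial x_i}\frac{\partial F'}{\partial \xi_i}\Big).$$

Let $X\subseteq V\oplus V^*$ be the scheme-theoretic zero fibre of the moment map. Its equations are $\xi(ax)=0$ for $a\in\mathfrak g$. The *symplectic reduction* is

$$(V\oplus V^*)/\!\!/\!\!/G=\operatorname{Spec}A,\qquad A=\mathbb C[X]^G.$$

Since $G$ is reductive, $A$ is a quotient of $\mathbb C[V\oplus V^*]^G$. It inherits the bracket because invariants Poisson-commute with the equations of $X$.

Suppose that $V$ is stable and polar. Using $V=\mathfrak c\oplus T$, identify $\mathfrak c^*$ with the annihilator $T^\perp\subseteq V^*$. Then $E=\mathfrak c\oplus\mathfrak c^*$ is a symplectic subspace of $V\oplus V^*$. It lies in $X$ because $\mathfrak g\mathfrak c=T$. The group $N_G(\mathfrak c)$ preserves $\mathfrak c$ and $T$, so it acts on $E$ through $W$. Restriction therefore defines a homomorphism

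$$\rho:A\longrightarrow B=\mathbb C[E]^W.$$

**Theorem 1** ([BLLT, Theorem 1.2]). *If $V$ is visible, stable, locally free and polar, then $\rho$ is an isomorphism of Poisson algebras. Equivalently,*

$$(\mathfrak c\oplus\mathfrak c^*)/W\longrightarrow (V\oplus V^*)/\!\!/\!\!/G$$

*is an isomorphism of Poisson schemes.*

### Previous work

With the reduced structure on the symplectic reduction, the analogous isomorphism is due to Richardson, Hunziker and Joseph for adjoint representations [Ric, Hun, Jos]. For symmetric spaces it is due to Panyushev and Tevelev [Pan, Tev].

To my knowledge, the only previous proof of Theorem 1 is the one in [BLLT]. It has four stages.

1. Kempf–Ness theory shows that $V^*$ is polar and that the morphism is finite and injective.
2. A theorem of Panyushev [Pan, Theorem 3.2] shows that $X$ is a reduced, irreducible complete intersection. This reduces the problem to normality.
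3. Normality away from the origin is proved by induction on the rank. This needs a symplectic slice theorem, a formal Darboux theorem, the inheritance of all four hypotheses by slices, and Zariski's theorem on completions of normal rings.
4. Normality at the origin follows from Serre's criterion and a theorem of Crawley-Boevey [CB, Theorem 7.1].

Later work on related questions does not cover Theorem 1. Bellamy, Levasseur, Nevins and Stafford [BLNS] study the quantum analogue using rank-one slices. Fu and Liu [FL] describe the reduction for 2-large actions, which in our setting excludes reflections in $W$.

Katz's preprint [Kat] claims the reduced statement for self-dual $\theta$-representations. The proof of its Proposition 8.6 takes restriction to be injective on the algebra of polarisations. This fails for $\mathrm{SO}_2$ on $\mathbb C^2$ with invariant form $q$, where $q(x,x)q(y,y)-q(x,y)^2$ restricts to zero.

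### What is new

The proof below replaces all four stages and uses no result of [BLLT] or [Pan]. Its only inputs are (DK) and textbook commutative algebra and invariant theory.

The main new ingredient is Lemma 3, which concerns only a finite linear group. It takes the place of the slice analysis by using an explicit shear $(x,\xi)\mapsto(x,\xi+df_x)$. A second simplification is that the Chevalley isomorphism for $V^*$ follows from the injectivity of $\rho$ by counting dimensions.

The same proof gives a more general statement. Identify $R=\mathbb C[\mathfrak c]^W$ with $\mathbb C[V]^G$, and fix a homogeneous Noether normalisation

$$P=\mathbb C[f_1,\dots,f_\ell]\subseteq R.$$

**Theorem 2.** *Let $V$ be any stable polar representation. Then $\rho$ is an isomorphism of Poisson algebras if and only if $A$ is a projective $P$-module.*

Several ideas are borrowed. Generating diagonal invariants by Poisson brackets goes back to Wallach [Wal]. The dimension count in Step 1 is of the kind used in [Pan] and [BLLT, §7]. The linear algebra in Step 3 follows [BLLT, Proposition 3.5]. The use of the pairing $\xi(x)$ to supply the mixed invariant of a cyclic group comes from the rank-one case [BLLT, Proposition 3.4]. Everything we need from these arguments is proved below.

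## 2. Two standard facts

**(F1)** *Let $h_1,\dots,h_s$ be homogeneous elements of positive degree in a polynomial ring $S$, and suppose that their common zero set has codimension $s$. Then they are algebraically independent, and $S$ is a free $\mathbb C[h_1,\dots,h_s]$-module.*

Indeed, they extend to a homogeneous system of parameters. The Cohen–Macaulay ring $S$ is free over the subring generated by such a system.

**(F2)** *Let a finite group $W$ act linearly on a vector space $U$, and let $u\in U$ have stabiliser $\Gamma$. Let $\mathfrak n\subset\mathbb C[U]^W$ and $\mathfrak q\subset\mathbb C[U]^\Gamma$ be the ideals of functions vanishing at $u$. Then inclusion induces an isomorphism*

$$\mathbb C[U]^W/\mathfrak n^2\;\cong\;\mathbb C[U]^\Gamma/\mathfrak q^2.$$

Indeed, the completion of $\mathbb C[U]$ along $Wu$ is $\prod_{u'\in Wu}\widehat{\mathcal O}_{U,u'}$. Taking invariants shows that both invariant rings have completion $(\widehat{\mathcal O}_{U,u})^\Gamma$ at $u$.

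## 3. A lemma on finite groups

In this section $\mathfrak c$ is any vector space of dimension $\ell$, and $W\subset\mathrm{GL}(\mathfrak c)$ is any finite group. Put

$$E=\mathfrak c\oplus\mathfrak c^*,\qquad B=\mathbb C[E]^W,\qquad R=\mathbb C[\mathfrak c]^W,\qquad R'=\mathbb C[\mathfrak c^*]^W,\qquad e(x,\xi)=\xi(x).$$

Grade $B=\bigoplus_{k\ge0}B_k$ by the degree in $\xi$. Then $B_0=R$, and each $B_k=(\mathbb C[\mathfrak c]\otimes S^k\mathfrak c)^W$ is a finitely generated $R$-module.

**Lemma 3.** *Let $A\subseteq B$ be a graded Poisson subalgebra containing $R$, $R'$ and $e$. Then the support of each $R$-module $B_k/A_k$ is empty or has codimension at least two in $\mathfrak c/W$.*

*Proof.* We may assume $\ell\geq1$. Let $y\in\mathfrak c$ be a point whose stabiliser $\Gamma$ has a fixed space of codimension at most one. The points excluded by this condition lie in finitely many subspaces of codimension at least two. So it suffices to show that $B_k/A_k$ vanishes after localising at the maximal ideal $\mathfrak m\subset R$ of $y$.

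For $p\in E$, let $\mathfrak n_p\subset B$ be the ideal of functions vanishing at $p$. Call $p$ *good* if $B=A+\mathfrak n_p^2$. Choose $\eta\in\mathfrak c^*$ whose stabiliser is also $\Gamma$. For example, take $\eta=\langle\,\cdot\,,y\rangle$ for a $W$-invariant Hermitian inner product.

**(a) The point $(y,\eta)$ is good.** In suitable dual coordinates, $\Gamma$ is the group of $m$-th roots of unity for some $m\ge1$. It acts with weights $1$ and $-1$ on $x_1$ and $\xi_1$, and trivially on the other coordinates. Hence

$$\mathbb C[E]^\Gamma=\mathbb C[\,x_1^m,\,x_2,\dots,x_\ell,\;\xi_1^m,\,\xi_2,\dots,\xi_\ell,\;x_1\xi_1\,].$$

Since $x_1\xi_1=e-\sum_{i\ge2}x_i\xi_i$, this algebra is generated by $\mathbb C[\mathfrak c]^\Gamma$, $\mathbb C[\mathfrak c^*]^\Gamma$ and $e$.

Let $\mathfrak q\subset\mathbb C[E]^\Gamma$ be the maximal ideal of $(y,\eta)$. By (F2) at $y$, every element of $\mathbb C[\mathfrak c]^\Gamma$ is congruent modulo $\mathfrak q^2$ to an element of $R$. By (F2) at $\eta$, the same holds for $\mathbb C[\mathfrak c^*]^\Gamma$ and $R'$. So $A$ maps onto $\mathbb C[E]^\Gamma/\mathfrak q^2$. By (F2) at $(y,\eta)$, this ring is $B/\mathfrak n_{(y,\eta)}^2$.

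**(b) The point $(y,0)$ is good.** The linear function $\eta$ lies in $\mathbb C[\mathfrak c]^\Gamma$. By (F2) there is therefore an $f\in R$ with $df_y=\eta$. The shear

$$\tau(x,\xi)=(x,\xi+df_x)$$

is a $W$-equivariant automorphism of $E$ that sends $(y,0)$ to $(y,\eta)$. By Taylor's formula,

$$\tau^*=\exp D,\qquad D=\sum_i\frac{\partial f}{\partial x_i}\frac{\partial}{\partial\xi_i}=\{\,\cdot\,,f\}.$$

The exponential series terminates on each polynomial because $D$ lowers the degree in $\xi$. Since $A$ is a Poisson subalgebra containing $f$, we get $\tau^*A\subseteq A$. Applying $\tau^*$ to $B=A+\mathfrak n_{(y,\eta)}^2$ gives $B=A+\mathfrak n_{(y,0)}^2$.

**(c) Nakayama's lemma.** We have $\mathfrak n_{(y,0)}=\mathfrak m\oplus B_1\oplus B_2\oplus\cdots$. In degree $k\ge1$, statement (b) therefore reads

$$B_k=A_k+\mathfrak mB_k+\sum_{0<i<k}B_iB_{k-i}.$$

We show that $(B_k)_{\mathfrak m}=(A_k)_{\mathfrak m}$ by induction on $k$, starting from $B_0=A_0=R$. After localising at $\mathfrak m$, the last sum lies in $(A_k)_{\mathfrak m}$ by the induction hypothesis. Thus $(B_k/A_k)_{\mathfrak m}=\mathfrak m\,(B_k/A_k)_{\mathfrak m}$, and this module is zero by Nakayama's lemma. ∎

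## 4. Proofs of the theorems

We return to the notation of §1, with $V$ stable and polar. Put $n=\dim V=\ell+\dim T$. By stability, $\dim T$ is the maximal dimension of an orbit in $V$. The set

$$\mathfrak c^\circ=\{x\in\mathfrak c:\mathfrak gx=T\}$$

is open in $\mathfrak c$ and contains $v$. The algebra $A$ is graded by the degree in $\xi$, and $\rho$ is graded and $R$-linear.

### Step 1. If $V$ is visible and locally free, then $A$ is projective over $P$

The functions $f_1,\dots,f_\ell$ cut out the null cone $\mathcal N=\pi^{-1}(\pi(0))$ in $V$. So their zero set in $X$ is

$$Z=\{(x,\xi):x\in\mathcal N,\ \xi(\mathfrak gx)=0\}.$$

This is the union of the conormal bundles of the orbits in $\mathcal N$. Each of these has dimension $n$, and by visibility there are finitely many. Thus $Z$ has codimension $n$ in $V\oplus V^*$.

Local freeness gives $\dim\mathfrak g=\dim T=n-\ell$. Hence $Z$ is cut out by exactly $n$ homogeneous polynomials: the equations $\mu_1,\dots,\mu_{n-\ell}$ of $X$ given by a basis of $\mathfrak g$, together with $f_1,\dots,f_\ell$. By (F1), $\mathbb C[V\oplus V^*]$ is free over the polynomial ring $P[\mu_1,\dots,\mu_{n-\ell}]$.

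Reducing modulo the $\mu_j$ shows that $\mathbb C[X]$ is free over $P$. The Reynolds operator is $P$-linear, so $A$ is a direct summand of $\mathbb C[X]$ and is projective.

*From now on we assume only that $V$ is stable and polar and that $A$ is projective over $P$.*

### Step 2. The map $\rho$ is injective

Since $\mathfrak c\setminus\mathfrak c^\circ$ has dimension less than $\ell$, some nonzero $\delta\in P$ vanishes on it. Write $V_\delta$ and $X_\delta$ for the open subschemes where $\delta\ne0$.

Let $z\in V_\delta$. By (DK), $\pi(z)=\pi(x)$ for some $x\in\mathfrak c$, and then $x\in\mathfrak c^\circ$. The orbit $Gx$ is closed, so it lies in $\overline{Gz}$. It has maximal dimension, so $Gx=Gz$.

It follows that the equations of $X$, which are linear in $\xi$, have constant rank over the smooth variety $V_\delta$. So $X_\delta$ is a vector bundle over $V_\delta$, and in particular it is reduced. Its fibre over a point $x\in\mathfrak c\cap V_\delta$ is $T^\perp=\mathfrak c^*$. Hence every orbit in $X_\delta$ meets $E$.

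If $F\in A$ and $\rho(F)=0$, then $F$ is therefore zero on $X_\delta$, so $\delta^NF=0$ for some $N$. A projective $P$-module is torsion-free, so $F=0$.

### Step 3. The map $\rho$ preserves brackets

Let $p=(x,\xi)\in\mathfrak c^\circ\times\mathfrak c^*$. For $a,b\in\mathfrak g$ and $p'=(x',\xi')\in E$ we have

$$\omega(ap,p')=-\xi(ax')-\xi'(ax)=0,\qquad \omega(ap,bp)=\xi([b,a]x)=0,$$

because $\mathfrak c^*$ annihilates $\mathfrak g\mathfrak c$. So $E+\mathfrak gp$ lies in the $\omega$-orthogonal $(\mathfrak gp)^\omega$. The sum is direct because $E$ is symplectic. Since $\dim\mathfrak gp\ge\dim\mathfrak gx=n-\ell$,

$$\dim(E\oplus\mathfrak gp)\ \ge\ n+\ell\ \ge\ \dim(\mathfrak gp)^\omega .$$

Hence $(\mathfrak gp)^\omega=E\oplus\mathfrak gp$.

For $F\in\mathbb C[V\oplus V^*]^G$, define the Hamiltonian vector $H_F$ by $dF_p=\omega(H_F,\cdot\,)$. Invariance gives $H_F\in(\mathfrak gp)^\omega$. Write $H_F=u_F+w_F$ with $u_F\in E$ and $w_F\in\mathfrak gp$. As $w_F$ is orthogonal to $E$, the vector $u_F$ is the Hamiltonian vector of $F|_E$ at $p$. For two invariants $F$ and $F'$ we obtain

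$$\{F,F'\}(p)=\omega(H_F,H_{F'})=\omega(u_F,u_{F'})=\{F|_E,F'|_E\}(p).$$

Such points $p$ are dense in $E$, so $\rho$ preserves brackets.

### Step 4. The image of $\rho$ contains $R$, $R'$ and $e$

The image contains $R$ by (DK). It contains $e$, which is the restriction of the invariant pairing $\xi(x)$ on $V\oplus V^*$.

Since $\{0\}\times V^*\subseteq X$, the algebra $\mathbb C[V^*]^G$ embeds in $A$. By Step 2, $\rho$ therefore gives a graded injection $\mathbb C[V^*]^G\to R'$. In degree $k$ it maps $(S^kV)^G$ into $(S^k\mathfrak c)^W$. A representation of a reductive group and its dual have invariant subspaces of equal dimension. Together with (DK), this gives

$$\dim(S^kV)^G=\dim(S^kV^*)^G=\dim(S^k\mathfrak c^*)^W=\dim(S^k\mathfrak c)^W.$$

So the injection is onto $R'$.

### Step 5. The map $\rho$ is surjective

By Steps 2–4, we may regard $A$ as a subalgebra of $B$ satisfying the hypotheses of Lemma 3. Since $R$ is finite over $P$, each $B_k/A_k$ is also supported in codimension at least two in $\operatorname{Spec}P$. Thus $A_{\mathfrak p}=B_{\mathfrak p}$ for every prime $\mathfrak p\subset P$ of height at most one.

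The domain $B$ embeds in $B\otimes_P\operatorname{Frac}P$, and there we have

$$B\ \subseteq\bigcap_{\operatorname{ht}\mathfrak p\le1}B_{\mathfrak p}\ =\bigcap_{\operatorname{ht}\mathfrak p\le1}A_{\mathfrak p}\ =\ A.$$

The last equality holds for the module $P$ by unique factorisation. It therefore holds for free $P$-modules and their direct summands, and so for $A$.

### Conclusion

Steps 1–5 prove Theorem 1. ∎

Steps 2–5 prove the "if" part of Theorem 2. For the converse, $\mathbb C[E]$ is free over $P$ by (F1). Its direct summand $B$ is projective, and hence so is $A$ whenever $\rho$ is an isomorphism. ∎
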